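# Cusp forms on semisimple symmetric spaces of arbitrary split rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen, Flensted-Jensen and Schlichtkrull asked whether the Plancherel decomposition of a semisimple symmetric space can be described by integrals over unipotent subgroups, and proposed a family of such integrals. We determine exactly for which irreducible spaces these integrals converge on the Schwartz space. In split rank at least two there is a dichotomy: either some of them diverge, or every discrete series representation is cuspidal. We then show that on every semisimple symmetric space the integrals over unipotent radicals can be renormalized by a differential operator. The renormalized integrals characterize the discrete series and every other series in the Plancherel decomposition.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected semisimple Lie group with finite centre, $\sigma$ an involution, and $H$ an open subgroup of $G^\sigma$. Put $X=G/H$ and $o=eH$, and let $\mathcal C(X)$ be the Harish-Chandra Schwartz space. Fix a Cartan involution $\theta$ commuting with $\sigma$, with $K=G^\theta$ and $\mathfrak g=\mathfrak k\oplus\mathfrak p=\mathfrak h\oplus\mathfrak q$. Let $\mathfrak a=\mathfrak a_q\oplus\mathfrak a_h$ be maximal abelian in $\mathfrak p$, with $\mathfrak a_q$ maximal abelian in $\mathfrak p\cap\mathfrak q$. Put $A=\exp\mathfrak a$ and $M=Z_K(\mathfrak a)$.

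Let $\Sigma$ be the root system of $\mathfrak a_q$ and $W$ its Weyl group. Let $m_\alpha^\pm$ be the dimension of the $\pm1$-eigenspace of $\sigma\theta$ in $\mathfrak g_\alpha$. A root of $\mathfrak a$ is *pure* if it vanishes on $\mathfrak a_q$.

For a parabolic subgroup $P\supset A$, let $N_P$ be its unipotent radical, $\Phi(P)$ the set of indivisible roots of $\mathfrak a$ in $\mathfrak n_P$, and $\rho_P=\frac12\operatorname{tr}\operatorname{ad}|_{\mathfrak n_P}$. A *$\sigma$-parabolic* is a $\sigma\theta$-stable parabolic subgroup containing $A$.

Choose generic $v_q\in\mathfrak a_q$ and $v_h\in\mathfrak a_h$. Then $v_q$ defines a minimal $\sigma$-parabolic $P$. For all but finitely many $s>0$, the element $v_q+sv_h$ defines a minimal parabolic subgroup $Q=Q_s$. Every minimal parabolic subgroup containing $A$ arises in this way. Put
$$R_Qf(g)=\int_{N_Q/N_Q\cap H}f(gn\cdot o)\,dn=\int_{N_P\cap N_Q}f(gn\cdot o)\,dn$$
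(see [BK, §2] for the equality). For small $s$ this is the integral over $N_P$. For large $s$ we write $Q^*=Q_s$; then $N_P\cap N_{Q^*}$ is Flensted-Jensen's group $N^*$ from [AFS]. We say that $R_Q$ *converges* if it converges absolutely for all $f\in\mathcal C(X)$.

Let $\rho_h\in\mathfrak a_h^*$ be half the sum of the positive pure roots, with multiplicities. Following [BK], $Q$ is *$\mathfrak h$-compatible* if $\langle\beta,\rho_h\rangle\ge0$ for all $\beta\in\Phi(Q)$. For example, $Q^*$ is $\mathfrak h$-compatible, for every $v_q$, if $v_h$ is close to the vector dual to $\rho_h$. A discrete series representation is *cuspidal* if its Schwartz functions are annihilated by $R_Q$ for all $\mathfrak h$-compatible $Q$.

### 1.2. Previous results

The Plancherel theorem [D, BS1, BS2] gives $L^2(X)=\bigoplus L^2_{[P]}(X)$, where the sum is over association classes of $\sigma$-parabolics. Put $\mathcal C_{[P]}=\mathcal C(X)\cap L^2_{[P]}(X)$ and $\mathcal C_{\rm ds}=\mathcal C_{[G]}$. The question of [AFS] is whether these spaces, and in particular $\mathcal C_{\rm ds}$, can be described by unipotent integrals, as Harish-Chandra did for groups.

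* For real hyperbolic spaces, [AFS] proves convergence and finds non-cuspidal discrete series.
* For $\dim\mathfrak a_q=1$, van den Ban and Kuit [BK] prove that $R_Q$ converges for $\mathfrak h$-compatible $Q$. They also characterize $\mathcal C_{\rm ds}$ by the behaviour of the $R_Qf$.
* For $\mathrm{SL}(n,\mathbb R)/\mathrm{GL}(n-1,\mathbb R)$, compatibility is necessary for convergence [BKS].
* In any rank, the integrals converge on smooth vectors of $L^1(X)$ and annihilate integrable discrete series [Kr, BK].
* Flensted-Jensen and Kuit [FK] treat three spaces of split rank two. They prove convergence and describe the series for $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(1,2)_e$ and $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(1,2)$. For $\mathrm{SL}(3,\mathbb H)/\mathrm{Sp}(1,2)$ they prove divergence, first found by van den Ban. They ask whether a useful definition of cusp forms exists in higher split rank.

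### 1.3. New results

Call an indivisible root $\alpha\in\Sigma$ **heavy** if $m_\alpha^->m_\alpha^++2$.

**Theorem 1.** *Let $P$ and $Q=Q_s$ be as above.*

*(a) If $R_Q$ converges, then $Q$ is $\mathfrak h$-compatible.*

*(b) If $Q$ is $\mathfrak h$-compatible and there are no heavy roots, then $R_Q$ converges.*

*(c) If $\Sigma$ is irreducible of rank at least $2$ and a simple root for $P$ is heavy, then $R_Q$ does not converge.*

*Hence, for irreducible $\Sigma$, the transforms $R_Q$ converge for all $\mathfrak h$-compatible $Q$ if and only if $\dim\mathfrak a_q=1$ or there are no heavy roots. The same criterion holds if only the groups $Q^*$ are used.*

The last assertion uses [BK] for rank one with a heavy root, and the fact that every indivisible root is simple for some $P$.

**Theorem 2.** *If there are no heavy roots, every discrete series representation of $X$ is cuspidal. Hence, if $\Sigma$ is irreducible and all $\mathfrak h$-compatible $R_Q$ converge, then non-cuspidal discrete series exist if and only if $\dim\mathfrak a_q=1$ and there is a heavy root.*

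For $\mathrm{SO}(p,q+1)_e/\mathrm{SO}(p,q)_e$ we have $(m^+,m^-)=(p-1,q)$, and we recover the condition $q>p+1$ of [AFS].

By Theorem 1, a theory valid for all $X$ has to deal with divergent integrals. Let $P=LN_P$ now be any $\sigma$-parabolic, with $\theta$-stable Levi subgroup $L$, and put $X_L=L/L\cap H$. For $f\in C_c^\infty(X)$ define
$$R_Pf(g)=\int_{N_P}f(gn\cdot o)\,dn,\qquad \mathcal H_Pf(l\cdot o)=|\det\operatorname{Ad}(l)|_{\mathfrak n_P}|^{1/2}R_Pf(l).$$

The centre $Z(\mathfrak l)$ of $U(\mathfrak l)$ acts on $X_L$ by invariant differential operators. Call $u\in Z(\mathfrak l)$ *noncharacteristic* if the top-degree part of its Harish-Chandra polynomial is nonzero at $\rho_P$.

For a finite-dimensional unitary representation $\tau$ of $K$, let $\mathcal C(X:\tau)$ be the space of $\tau$-spherical Schwartz functions. The *spherical components* of $f\in\mathcal C(X)$ are the functions $x\mapsto\int_Kf(kx)\tau(k)^{-1}v\,dk$. Fix $K$-invariant cutoffs $\chi_j\in C_c^\infty(X)$ with $\chi_jf\to f$ in $\mathcal C(X)$ for all $f$, for instance mollified indicator functions of balls.

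**Definition.** The *renormalized $N_P$-integrals of $f\in\mathcal C(X)$ vanish* if, for each spherical component $f'$ of $f$, there is a noncharacteristic $u$ with $u\mathcal H_P(\chi_jf')\to0$ locally uniformly. Let $\mathcal N_P$ be the set of $f$ for which this holds for all $W$-conjugates of $P$.

This definition involves no spectral information.

**Theorem 3.** *Let $X$ be any semisimple symmetric space.*

*(a) For every $P$ and $\tau$ there is a noncharacteristic $u$ such that $u\mathcal H_P$ extends to a continuous map $\mathcal C(X:\tau)\to\mathcal C(X_L:\tau)$. In particular, $\lim_ju\mathcal H_P(\chi_jf)$ exists and is independent of the cutoffs.*

*(b) $\mathcal N_P$ consists of the Schwartz functions orthogonal to $L^2_{[P']}(X)$ for all $P'\subset P$.*

*(c) Consequently*
$$\mathcal C_{\rm ds}=\bigcap_{P\ne G}\mathcal N_P,\qquad \mathcal C_{[P]}=\mathcal N_P^\perp\cap\bigcap_{P'\subsetneq P}\mathcal N_{P'},$$
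*where the orthogonal complement is taken in $\mathcal C(X)$.*

These are the analogues of the two theorems of Harish-Chandra recalled in [AFS, §2]. For a large class of spaces no renormalization is needed.

**Theorem 4.** *Suppose there are no pure roots and no heavy roots. Then $R_P$ converges for every $\sigma$-parabolic $P$, and $\mathcal N_P=\bigcap_{w\in W}\ker R_{wP}$. In particular, $f\in\mathcal C_{\rm ds}$ if and only if $\int_{N_P}f(gn\cdot o)\,dn=0$ for all $g$ and all $P\neq G$.*

Theorem 4 applies to $\mathrm{SL}(n,\mathbb R)/\mathrm{SO}(p,q)$, $\mathrm{SL}(n,\mathbb C)/\mathrm{SU}(p,q)$ and $\mathrm{Sp}(n,\mathbb R)/\mathrm{GL}(n,\mathbb R)$ in all ranks. Theorem 1(c) applies to $\mathrm{SL}(n,\mathbb H)/\mathrm{Sp}(p,q)$ whenever $n\ge3$ and $pq>0$.

Theorems 3 and 4 use the Plancherel theorem and do not reprove it. The operator $u$ is allowed to depend on $\tau$. The use of Eisenstein integrals and contour shifts in this problem comes from [BK], and the removal of poles by a differential operator comes from [BS0].

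## 2. Preliminaries

Positive constants arising from normalizations of measures are suppressed.

### 2.1. Size estimates

For $Y\in\mathfrak a$, let $Y_q$ be its $\mathfrak a_q$-component and put $|Y|=\max_\beta|\beta(Y)|$, the maximum over all roots. For $x=k\exp(Y_x)\cdot o$ with $Y_x\in\mathfrak a_q$, and $P$ a minimal $\sigma$-parabolic, put
$$|x|=|Y_x|,\qquad \Xi(x)=\min_{w\in W}e^{-\rho_P(wY_x)},\qquad \Xi_\varepsilon(x)=\Xi(x)e^{-\varepsilon|x|}.$$
A smooth function is Schwartz if all its $U(\mathfrak g)$-derivatives are $O(\Xi(x)(1+|x|)^{-d})$ for every $d$.

Define $I_Q:G\to\mathfrak a$ by $g\in K\exp(I_Q(g))N_Q$. Uniformly for $g$ in a compact set,
$$\Xi(gx)\asymp\Xi(x),\qquad |gx|=|x|+O(1),\qquad I_Q(gy)=I_Q(y)+O(1).\tag{2.1}$$

The polar density of the invariant measure is $\prod_{\alpha>0}|\sinh\alpha|^{m_\alpha^+}(\cosh\alpha)^{m_\alpha^-}$. Hence $\int_{|x|\le T}\Xi^2$ grows polynomially in $T$. Also $\operatorname{vol}(\Omega x)\gtrsim\Xi(x)^{-2}$ for any fixed $K$-bi-invariant neighbourhood $\Omega$ of $e$.

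Let $\|g\|$ be the operator norm of $\operatorname{Ad}g$. The maps $n\mapsto I_{\bar Q}(n)$ on $N_Q$ and $n\mapsto n\cdot o$ on $N_P$ are proper. The Łojasiewicz inequality therefore gives
$$\log\|n\|\lesssim1+|I_{\bar Q}(n)|\quad(n\in N_Q),\qquad \log\|n\|\lesssim1+|n\cdot o|\quad(n\in N_P).\tag{2.2}$$

**Lemma 2.1.** *Let $P'=L'N'\supset P$ be a $\sigma$-parabolic, and let $x=nk\exp(Y)\cdot o$ with $n\in N'$, $k\in K\cap L'$ and $Y\in\mathfrak a_q$. Then for every dominant $\omega\in\mathfrak a_q^*$ and every $w$ in the Weyl group $W_{L'}\subset W$ of $L'$,*
$$\omega(wY)\ge\min_{v\in W}\omega(vY_x).$$

*Proof.* By homogeneity and continuity we may assume that $-\omega$ is the lowest restricted weight of an irreducible representation of $\operatorname{Ad}G$. The norm of $x\sigma(x)^{-1}$ in this representation is $\max_ve^{-2\omega(vY_x)}$. Since $\sigma(n)\in\bar N'$, the compression of this operator to the space of $\bar N'$-fixed vectors is $k\exp(2Y)\sigma(k)^{-1}$. Its norm is at least $e^{-2\omega(wY)}$. ∎

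**Lemma 2.2.** *The following are equivalent:*

*(i) $R_Q$ converges;*

*(ii) $R_Q\Xi_\varepsilon(e)<\infty$ for all $\varepsilon>0$;*

*(iii) $R_Q\big(\Xi(1+|\cdot|)^{-d}\big)(e)<\infty$ for some $d$.*

*In that case $R_Q:\mathcal C(X)\to C^\infty(G)$ is continuous.*

*Proof.* A mollification of $\Xi_\varepsilon$ is a Schwartz function comparable with $\Xi_\varepsilon$, so (i) implies (ii). By (2.1), (iii) implies (i) and continuity.

Assume (ii). The functions $\Xi(n\cdot o)$ and $e^{|n\cdot o|}$ are semialgebraic on $N_P\cap N_Q$, because $2Y_x$ is conjugate to the Cartan projection of $x\sigma(x)^{-1}$. By [CLR], finite volumes in a globally subanalytic family are polynomials in subanalytic functions and their logarithms. Hence
$$\int_{e^{|n\cdot o|}\le r}\Xi(n\cdot o)\,dn\sim cr^a(\log r)^k\qquad(r\to\infty).$$
By (ii) the left side is $O(r^\varepsilon)$ for all $\varepsilon>0$. So $a\le0$, and (iii) follows. ∎

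### 2.2. The dual transform

For $K$-invariant $f\geq0$ and $b\in\mathfrak a_q$, put $\mathcal A_Qf(b)=e^{\rho_Q(b)}R_Qf(\exp b)$.

Pairing each non-pure root $\beta\in\Phi(Q)$ with $\pm\sigma\beta$ shows that $\mathfrak a_h$ has trace $\rho_Q+\rho_h$ on $\mathfrak n_Q\cap\mathfrak h$, and trace $\rho_Q-\rho_h$ on $\mathfrak n_Q/\mathfrak n_Q\cap\mathfrak h$. In particular,
$$R_Qf(k\exp(Y)n)=e^{-(\rho_Q-\rho_h)(Y)}\mathcal A_Qf(Y_q).\tag{2.3}$$

For $\varphi\ge0$ on $\mathfrak a_q$ put
$$\varphi_Q(g)=e^{-(\rho_Q+\rho_h)(I_Q(g))}\varphi(I_Q(g)_q),\qquad \mathcal A_Q^*\varphi(g\cdot o)=\int_{H/H\cap Q}\varphi_Q(gh).$$
By the trace computation, the integrand is a density on $H/H\cap Q$. Integrating $f\varphi_Q$ over $G/H\cap Q$ in two ways gives
$$\int_{\mathfrak a_q}\varphi\,\mathcal A_Qf=\int_Xf\,\mathcal A_Q^*\varphi.\tag{2.4}$$

We use the Gindikin–Karpelevich formula [He, Ch. IV, §6] in the following form. For an indivisible root $\beta$ of $\mathfrak a$, let $c_\beta(\mu)$ be the rank one $c$-function. It is meromorphic in $\langle\mu,\beta\rangle$, and holomorphic and nonzero for $\operatorname{Re}\langle\mu,\beta\rangle>0$. There it equals $\int e^{-\mu}d\nu_\beta$, where $\nu_\beta$ is a measure on $\mathbb R_{>0}\beta^\vee$ whose density is positive and has a positive limit at infinity.

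For minimal parabolics $Q_1,Q_2$ and $S=\Phi(Q_1)\setminus\Phi(Q_2)$, the formula says:

> the image under $-I_{Q_2}$ of the measure $e^{-\rho_{Q_2}(I_{Q_2}(n))}dn$ on $N_{Q_1}\cap\bar N_{Q_2}$ is the convolution $\nu_S$ of the $\nu_\beta$, $\beta\in S$.

Let $\Gamma(S)$ be the cone spanned by the coroots of $S$. Unit balls centred in $\Gamma(S)$ have $\nu_S$-measure bounded below by a positive constant.

Take $Q_1=Q_{s_1}$ and $Q_2=Q_{s_2}$ with $s_1<s_2$. Then $N_P\cap N_{Q_1}=(N_{Q_1}\cap\bar N_{Q_2})(N_P\cap N_{Q_2})$, so (2.3) gives
$$\mathcal A_{Q_1}f(b)=\int e^{-\rho_h(Z)}\mathcal A_{Q_2}f(b-Z_q)\,d\nu_S(Z).\tag{2.5}$$

### 2.3. Spherical Eisenstein integrals

Put $E_Q(\lambda)=\mathcal A_Q^*(e^{-\lambda})$ for $\lambda\in\mathfrak a_{q\mathbb C}^*$, when the integral converges. For small $s$ we write $\mathcal A_P$ and $E_P$ in place of $\mathcal A_{Q_s}$ and $E_{Q_s}$. By (2.4),
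$$E_P(\lambda,x)=\int_Kp_\lambda(kx)\,dk.$$
Here $p_\lambda(nm\exp Y\cdot o)=e^{(\rho_P-\lambda)(Y)}$ for $n\in N_P$, $m\in Z_K(\mathfrak a_q)$ and $Y\in\mathfrak a_q$, and $p_\lambda=0$ off $P\cdot o$. This is the usual Eisenstein integral. By Lemma 2.1 it converges when $\operatorname{Re}\lambda-\rho_P$ is dominant.

We need two results from [B2, §§10, 18, 19].

* **(E1)** $E_P$ extends meromorphically, with poles on a locally finite family of hyperplanes $\langle\lambda,\alpha\rangle=c$, $\alpha\in\Sigma$.
* **(E2)** There is a product $p$ of factors $\langle\lambda,\alpha\rangle-c$ such that, for small $|\operatorname{Re}\lambda|$,
$$|p(\lambda)E_P(\lambda,x)|\le C(1+|\lambda|)^d(1+|x|)^d\,\Xi(x)\,e^{C|\operatorname{Re}\lambda||x|}.$$

Since $\sigma\theta$ permutes $\Phi(P)$ and negates $\rho_h$,
$$c_P(\lambda):=\prod_{\beta\in\Phi(P)}c_\beta(\lambda+\rho_h)=\int_{\bar N_P}e^{-(\lambda+\rho_P)(I_{Q_s}(\bar n))}d\bar n\qquad(s\text{ small}).$$
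Put $E_P^\circ=E_P/c_P$. By (2.5), $E_P=E_Q\prod_{\Phi(P)\setminus\Phi(Q)}c_\beta(\lambda+\rho_h)$. So for sufficiently dominant $\operatorname{Re}\lambda$ the integral $E_Q(\lambda)$ converges, and
$$E_Q(\lambda)=E_P^\circ(\lambda)\prod_{\beta\in\Phi(P)\cap\Phi(Q)}c_\beta(\lambda+\rho_h).\tag{2.6}$$
Relations of this kind appear in [BK2]. The constructions above apply equally to Levi subgroups of $\sigma$-parabolics.

## 3. Rank one

Let $\alpha\in\Sigma$ be indivisible and positive for $P$. Put $L_\alpha=Z_G(\ker\alpha)$, where $\ker\alpha\subset\mathfrak a_q$. Objects attached to $L_\alpha$ carry a superscript $\alpha$.

Choose $Y_\alpha\in\mathfrak a_q$ orthogonal to $\ker\alpha$ with $\alpha(Y_\alpha)=1$. Put $z=\lambda(Y_\alpha)$ and
$$\kappa_\alpha=\tfrac12(m_\alpha^--m_\alpha^+)-1.$$
Thus $\alpha$ is heavy exactly when $\kappa_\alpha>0$. Define $e_\alpha$ by
$$E_P^{\circ,\alpha}(\lambda,\exp(Y'+tY_\alpha)\cdot o)=e^{-\lambda(Y')}e_\alpha(z,t),\qquad Y'\in\ker\alpha.$$

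**Lemma 3.1.** *The function $e_\alpha$ is meromorphic in $z$. It is $O(e^{C|t|})$, locally uniformly in $z$ away from the poles. Moreover:*

*(a) If $\kappa_\alpha\le0$, it is holomorphic for $\operatorname{Re}z>0$.*

*(b) If $\kappa_\alpha<0$, it vanishes at $z=0$.*

*(c) If $\kappa_\alpha>0$, then $e_\alpha(z,0)$ has a pole at $z=\kappa_\alpha$. In this case the radial Laplacian in $t$ has a positive even square integrable eigenfunction.*

*(d) There are meromorphic functions $r,r'$ with $e_\alpha(z,t)=r(z)e_\alpha(-z,t)+r'(z)e_\alpha(-z,-t)$.*

*Proof.* We work inside $L_\alpha$. Put $\varrho=\rho_P^\alpha(Y_\alpha)$ and $a_t=\exp tY_\alpha$, and let $\operatorname{Re}z$ be large.

Write almost every $k\in K\cap L_\alpha$ as $nma\bar n$, with $a\in\exp\mathfrak a_q$. Then $a_{-t}\bar na_t\to e$ as $t\to-\infty$, so
$$e^{(\varrho-z)|t|}p_\lambda(ka_t\cdot o)\to a^{\rho_P^\alpha-\lambda}.$$
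The left side is bounded, by Lemma 2.1. The integral of the limit over $k$ is $c_P^\alpha(\lambda)$. Hence $e^{(\varrho-z)|t|}e_\alpha(z,t)\to1$ as $t\to-\infty$.

If the reflection $s_\alpha$ is realized in $K\cap H\cap L_\alpha$, then $e_\alpha$ is even in $t$. Otherwise $m_\alpha^+=m_{2\alpha}^+=0$, and there are two open orbits of $P\cap L_\alpha$. For almost every $k$, the point $ka_t\cdot o$ then lies in the other orbit when $t$ is large. So in this case the corresponding limit as $t\to+\infty$ is $0$.

The function $e_\alpha(z,\cdot)$ is a smooth solution of $J^{-1}(Jy')'=(z^2-\varrho^2)y$, where $J$ is the polar density.

*Suppose first that $m_{2\alpha}^-=0$.* Then $J=|\sinh t|^a\cosh^bt$ with $a=m_\alpha^++m_{2\alpha}^+$ and $b=m_\alpha^-+m_{2\alpha}^+$. Put $\kappa=\frac12(b-a)-1$, so that $\kappa=\kappa_\alpha$.

Let $\phi^0_z$ be the even solution with value $1$ at $0$. If $a=0$, let $\phi^1_z$ be the odd solution with derivative $1$ at $0$. The function $\phi^0_z$ is a Jacobi function, and $\phi^1_z$ is $\sinh t$ times a Jacobi function. Both are entire and even in $z$, and exponentially bounded in $t$. By [Ko, §2], for $\operatorname{Re}z>0$,
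$$d_i(z):=\lim_{t\to\infty}e^{(\varrho-z)t}\phi_z^i(t)=\frac{C_i\,2^{-z}\,\Gamma(z)}{\Gamma\big(\frac{z+\varrho+i}2\big)\Gamma\big(\frac{z-\kappa+i}2\big)},\qquad C_i\neq0.$$
By the asymptotics above, $e_\alpha$ equals either $\phi^0_z/d_0$ or $\frac12(\phi^0_z/d_0-\phi^1_z/d_1)$. All the assertions follow. The eigenfunction in (c) is $(\cosh t)^{1-b}$.

*Suppose now that $m_{2\alpha}^->0$.* A nonzero $E\in\mathfrak g_{2\alpha}^-$ spans an $\mathfrak{sl}_2$ together with $\theta E$ and $Y_\alpha$. Hence $\operatorname{ad}E\circ\theta$ maps $\mathfrak g_\alpha^-$ bijectively onto $\mathfrak g_\alpha^+$. This gives $m_\alpha^+=m_\alpha^-$, so $\kappa_\alpha=-1$. Evaluating these maps at a fixed nonzero vector gives $m_{2\alpha}^-\le m_\alpha^+$.

In the variable $2t$, the density $J$ has the previous form with $a=m_\alpha^++m_{2\alpha}^+\ge b=m_{2\alpha}^-$. The same formulas apply, with $\kappa<0$. ∎

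## 4. Convergence and cuspidality

**Proposition 4.1.** *If there are no heavy roots, then $E_P^\circ(\lambda)$ is holomorphic where $\operatorname{Re}\lambda$ is strictly $P$-dominant.*

*Proof.* Let $\alpha$ be simple for $P$, and let $P_\alpha=L_\alpha N_\alpha\supset P$. Averaging $p_\lambda$ first over $K\cap L_\alpha$ gives
$$E_P^\circ(\lambda,x)=D(\lambda)^{-1}\int_Kq_\lambda(kx)\,dk,\qquad D(\lambda)=\prod_{\beta\in\Phi(P_\alpha)}c_\beta(\lambda+\rho_h).\tag{4.1}$$
Here $q_\lambda$ vanishes off $P_\alpha\cdot o$, and for $n\in N_\alpha$, $k\in K\cap L_\alpha$,
$$q_\lambda(nk\exp(Y'+tY_\alpha)\cdot o)=e^{(\rho_P-\lambda)(Y')}e_\alpha(z,t).$$

Let $z$ range over a compact set without poles of $e_\alpha$. Then $|q_\lambda|\lesssim e^{-\omega(Y'-|t|Y_\alpha)}$, where $\omega=\operatorname{Re}\lambda-\rho_P$ on $\ker\alpha$ and $\omega(Y_\alpha)=C$. If $\operatorname{Re}\langle\lambda,\alpha'\rangle$ is large for all other simple roots $\alpha'$, then $\omega$ is dominant. By Lemma 2.1, $q_\lambda$ is then locally bounded. So (4.1) persists in this region and is holomorphic there.

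This has two consequences. First, by Lemma 3.1(a), $E_P^\circ$ has no polar hyperplane $\langle\lambda,\alpha\rangle=c$ with $\operatorname{Re}c>0$.

Second, we obtain a functional equation. The reflection $s_\alpha$ has a representative in $L_\alpha$ that normalizes $\mathfrak a$ and preserves the positive pure roots. Hence $D(s_\alpha\lambda)=D(\lambda)$. Applying $\sigma$ shows that replacing $P$ by $s_\alpha P$ replaces $e_\alpha(z,t)$ by $e_\alpha(-z,-t)$. Lemma 3.1(d) now gives
$$E_P^\circ(\lambda)=r(z)E_P^\circ(s_\alpha\lambda)+r'(z)E^\circ_{s_\alpha P}(\lambda).\tag{4.2}$$

By (E1), all poles of $E_P^\circ$ lie on root hyperplanes. Suppose that some $E_P^\circ$ has a polar hyperplane $\langle\lambda,\gamma\rangle=c$, with $\operatorname{Re}c>0$ and $\gamma$ indivisible and $P$-positive. Choose $(P,\gamma)$ so that the height of $\gamma$ relative to $P$ is minimal.

By the first consequence, $\gamma$ is not simple. Choose a simple $\alpha$ with $\langle\alpha,\gamma\rangle>0$. The functions $r(z)$ and $r'(z)$ are regular at generic points of the hyperplane. By (4.2), one of the pairs $(P,s_\alpha\gamma)$ and $(s_\alpha P,\gamma)$ also has such a polar hyperplane. Both have smaller height, which is a contradiction. ∎

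**Proof of Theorem 1(b).** By compatibility and Proposition 4.1, the right side of (2.6) is holomorphic for strictly dominant $\operatorname{Re}\lambda$.

For fixed $x$, the function $t\mapsto E_Q(t\rho_P,x)$ is the Laplace transform of a positive measure on $\mathbb R$. By Landau's theorem, a finite abscissa of convergence of such a transform is a singular point. So the integral converges for every $t>0$.

For small $t>0$, the function $E_Q(t\rho_P)$ is a constant multiple of $E_P(t\rho_P)$. By (2.4) and (E2), for every $\varepsilon>0$ and all sufficiently small $t>0$,
$$\int_{\mathfrak a_q}\mathcal A_Q\Xi_\varepsilon(b)\,e^{-t\rho_P(b)}db=\int_X\Xi_\varepsilon\,E_Q(t\rho_P)<\infty.\tag{4.3}$$
By (2.1) this implies
$$\mathcal A_Q\Xi_\varepsilon(b)\le C_{\varepsilon,t}\,e^{t\rho_P(b)}\qquad(b\in\mathfrak a_q).\tag{4.4}$$
Now apply Lemma 2.2. ∎

**Proof of Theorem 2.** Let $V$ be the space of $K$-finite vectors of an irreducible discrete series subspace. Every $f\in V$ is $O(\Xi_\varepsilon)$ for some $\varepsilon>0$, by [B1].

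The functionals $f\mapsto R_Qf(\exp b)$ factor through the finite-dimensional $\mathfrak a$-module $V/\mathfrak n_QV$. Hence $b\mapsto R_Qf(\exp b)$ is an exponential polynomial on $\mathfrak a_q$. By (4.3), its product with $e^{\rho_Q-t\rho_P}$ is integrable on $\mathfrak a_q$. It therefore vanishes.

Since $V$ is $K$-stable, and $R_Qf$ transforms on the right by a character of $\exp(\mathfrak a_h)N_Q$, we get $R_Qf=0$. By density and continuity, $R_Q$ annihilates all Schwartz functions in the representation.

For the second assertion, Theorem 1(c) leaves only the case of rank one with a heavy root. There Lemma 3.1(c) supplies a positive discrete series function, which $R_Q$ cannot annihilate. ∎

## 5. Divergence

We prove Theorem 1(a) and (c) by bounding the $L^2$-norm of $\mathcal A_Q^*\varphi$ on large balls from below. The bound is a product of one-dimensional factors.

Write $Z_G(\mathfrak a_h)=G_0\times\exp\mathfrak a_h$ and $Q^*=MAN_0U$. Here $N_0=N_P\cap G_0$, and $U$ is the $\sigma$-stable unipotent group given by the roots positive on $v_h$. Let $\Sigma_0\subset\Sigma$ be the root system of $G_0$. Let $\rho_0$ and $I$ be the half sum of positive roots and the Iwasawa projection of $G_0$. Then $\rho_{Q^*}=\rho_0$ on $\mathfrak a_q$.

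The map $\sigma\theta$ interchanges opposite $\mathfrak a_h$-weights in $\mathfrak g_\alpha$. Therefore
$$m_\alpha^--m_\alpha^+\text{ is the same for }\mathfrak g\text{ and }\mathfrak g_0.\tag{5.1}$$
In particular, heavy roots belong to $\Sigma_0$.

Put $H_0=(G_0\cap H)_e$ and $\chi(h)=|\det\operatorname{Ad}(h)|_{\bar{\mathfrak u}\cap\mathfrak h}|$ for $h\in H_0$. Let $w_0=s_1\cdots s_\ell$ be a reduced expression for the longest Weyl element of $\Sigma_0$, with corresponding simple roots $\alpha_1,\dots,\alpha_\ell$. Put $w^{(j)}=s_1\cdots s_j$ and $\gamma_j=w^{(j-1)}\alpha_j$. The $\gamma_j$ are the indivisible positive roots of $\Sigma_0$.

The space $H_0/H_0\cap M$ is an open orbit in the flag manifold of $G_0$. So almost every $h\in H_0$ can be written
$$h\in n'\exp(B(h))Mw_0N_0,\qquad n'\in N_0,\ B(h)\in\mathfrak a_q.$$
Comparing the two expressions for the integral of a density on the flag manifold gives $dh=e^{-2\rho_0(B(h))}dn'$.

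The same holds in the centralizer $G_j$ of $\ker\alpha_j$ in $G_0$, with $H_j=(G_j\cap H)_e$. There we write
$$h_j\in n_j\exp(t\alpha_j^\vee)Ms_j(N_0\cap G_j).$$
Let $\mu_j$ be the image on the $t$-line of the measure $e^{-t\rho_0(\alpha_j^\vee)}\chi(h_j)\,dn_j$ on $H_j/H_j\cap M$.

**Lemma 5.1.** *There are $r_0,c>0$ such that the following hold, with $F_j(t)=\mu_j([t-r_0,t+r_0])$.*

*(a) $\log\|h_j\|\lesssim1+|t|$.*

*(b) $F_j(t)\ge c$ for $t\ge0$.*

*(c) If $Q^*$ is $\mathfrak h$-compatible and $\alpha_j$ is heavy, then $F_j(-t)\ge e^{ct}$ along a sequence $t\to\infty$.*

*Proof.* We have $I(h_j)=I(n_js_j)-t\alpha_j^\vee$. The flag manifold of $G_j$ is a sphere, and its base point corresponds to $n_j=\infty$. This gives two regimes.

* For large $n_j$, the element $h_j$ is bounded and $t\alpha_j^\vee=I(n_js_j)+O(1)$.
* For large $h_j$, the element $n_j$ is bounded and $t\alpha_j^\vee=-I(h_j)+O(1)$.

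The first regime and the Gindikin–Karpelevich formula give (b), for $r_0$ large enough.

If $h_j=k\exp(I(h_j))n$, then $\exp(I(h_j))n\cdot o=k^{-1}\cdot o$. By (2.2), $\log\|h_j\|\lesssim1+|I(h_j)|$, which with the second regime proves (a). By Lemma 2.1, $\alpha_j(I(h_j))\ge0$. Hence $t\to-\infty$ as $h_j\to\infty$.

Now let $\gamma=\alpha_j$ be heavy. By (5.1), $\dim(\mathfrak h_j\cap\mathfrak p)\ge3$. Since $H_j$ has real rank one, it has no nontrivial positive character. Integrating with respect to the parabolic subgroup $H\cap L_\gamma\cap Z_G(\mathfrak a_h)U$ of $H\cap L_\gamma$ therefore gives
$$E_{Q^*}^\gamma(\lambda,o)=\int_{H_j}e^{-(\lambda+\rho_0)(I(h))}dh.$$

By (2.6), compatibility and Lemma 3.1(c), the continuation of the left side has a pole at $z=\kappa_\gamma$. So the integral diverges at $z=\kappa_\gamma/2$. In the second regime this says that $\int_{-\infty}^0e^{\kappa_\gamma t}d\mu_j(t)=\infty$. The measure $\mu_j$ is locally finite by (a), and (c) follows. ∎

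Let $1_{b,r}$ be the indicator function of the ball in $\mathfrak a_q$ with centre $b$ and radius $r$.

**Proposition 5.2.** *There are $r,C>0$ with the following property. Let $T\ge1$. Let $b\in\mathfrak a_q$, $Z\in\Gamma(\Phi(Q^*))$ and $t_1,\dots,t_\ell\in\mathbb R$ have size at most $T$, and suppose*
$$w_0b=b+\sum_jt_j\gamma_j^\vee-Z_q.\tag{5.2}$$
*Then*
$$\int_{|x|\le CT}(\mathcal A^*_{Q^*}1_{b,r})^2\,dx\gtrsim e^{-\rho_h(Z)}\prod_jF_j(t_j).$$

*Proof.* **Step 1: unfolding.** Put $\varphi=1_{b,r}$ and $\Theta=\mathcal A^*_{Q^*}\varphi$. Let $Q'=\sigma\theta(Q^*)=MAN_0\bar U$. The involution $\sigma\theta$ fixes every $K$-invariant function on $X$, so $\Theta=\mathcal A^*_{Q'}\varphi$. In the definition of $\varphi_{Q'}$, the functional $\rho_h$ is replaced by $-\rho_h$.

Restrict the integral over $H/H\cap Q'$ to the open subset given by $(U\cap H)H_0$. This gives
$$\Theta(g\cdot o)\ge\int_{U\cap H}\int_{H_0}\varphi_{Q'}(guh)\chi(h)\,dh\,du.$$
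Since $N_{Q^*}\cap H=U\cap H$, it follows that for $b'\in\mathfrak a_q$,
$$\mathcal A_{Q^*}(1_{|x|\le CT}\Theta)(b')\ge e^{\rho_0(b')}\iint\varphi_{Q'}(\exp(b')nh)\,\chi(h)\,dn\,dh.$$
Here $(n,h)$ ranges over $N_{Q^*}\times H_0$, subject to $|\exp(b')n\cdot o|\le CT$.

Insert the Bruhat decomposition of $h$, and substitute $\exp(b')nn'=\tilde n\exp(b')$. Put $Z'=-I_{\bar Q^*}(\tilde n)$. Since $w_0Q'w_0^{-1}=\bar Q^*$, the right side becomes
$$\iint\varphi\big(w_0(b'+B(h)-Z'_q)\big)\,e^{-\rho_h(Z')}\;\big[e^{-\rho_{Q^*}(Z')}d\tilde n\big]\;\big[e^{-\rho_0(B(h))}\chi(h)\,dn'\big],\tag{5.3}$$
subject to the same restriction. The image under $Z'$ of the first bracket is $\nu_{\Phi(Q^*)}$.

**Step 2: factoring the second bracket.** Choose $h_j\in H_j$ measurably as a function of its coordinate $n_j$, and denote its $t$-coordinate by $t_j'$. Put $h=h_1\cdots h_\ell$. Multiplying Bruhat cells gives
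$$B(h)=\sum_jt_j'\gamma_j^\vee,\qquad n'=u_1\cdots u_\ell,$$
where $u_j$ lies in the root group of $\gamma_j$.

More precisely, $u_j$ is a left translate of $n_j$, conjugated by an element of $\exp(\sum_{i<j}t_i'\gamma_i^\vee)Mw^{(j-1)}$. The translation and the conjugating element depend only on $h_1,\dots,h_{j-1}$. Thus the map $(n_j)\mapsto n'$ is injective and triangular.

The positive roots proportional to $\gamma_{i+1},\dots,\gamma_\ell$, counted with multiplicity, add up to $\rho_0+w^{(i)}\rho_0$. So the logarithm of the Jacobian is
$$\sum_it_i'(\rho_0+w^{(i)}\rho_0)(\gamma_i^\vee)=\rho_0(B(h))-\sum_it_i'\rho_0(\alpha_i^\vee).$$
On the image of this map, the second bracket in (5.3) is therefore
$$\prod_je^{-t_j'\rho_0(\alpha_j^\vee)}\chi(h_j)\,dn_j.$$

**Step 3: restricting the variables.** Restrict to $|b'-b|\le1$, $|Z'-Z|\le1$ and $|t_j'-t_j|\le r_0$. By (5.2), the factor $\varphi$ in (5.3) equals $1$ on this set if $r$ is large enough.

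By Lemma 5.1(a), $\log\|h\|=O(T)$. Since $I(n'w_0)=I(h)-w_0B(h)$, (2.2) gives $\log\|n'\|=O(T)$. It also gives $\log\|\tilde n\|=O(T)$. Hence the restriction $|\exp(b')n\cdot o|\le CT$ holds automatically for large $C$.

So (5.3) is $\gtrsim e^{-\rho_h(Z)}\prod_jF_j(t_j)$. Integrate over $b'$ and use (2.4). ∎

**Proof of Theorem 1(a) and (c).** Suppose that $R_Q$ converges, and put $\varphi=1_{0,r+1}$.

Let $\Omega$ be a compact $K$-bi-invariant neighbourhood of $e$. By (2.1), for some $r'$ we have $\mathcal A_Q^*\varphi(x)\lesssim\mathcal A_Q^*1_{0,r'}(y)$ whenever $y\in\Omega x$. Integrate this against $\Xi(y)(1+|y|)^{-d}$ over $\Omega x$. By (2.4) and Lemma 2.2(iii), we obtain
$$\mathcal A_Q^*\varphi(x)\lesssim\Xi(x)(1+|x|)^d.$$
Hence $\int_{|x|\le T}(\mathcal A_Q^*\varphi)^2$ grows polynomially in $T$.

Put $S=\Phi(Q)\setminus\Phi(Q^*)$. Let $Z^0\in\Gamma(S)$ and $b=-Z_q^0$. By (2.5),
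$$\mathcal A_Q^*\varphi\gtrsim e^{-\rho_h(Z^0)}\mathcal A^*_{Q^*}1_{b,r}.$$
By Proposition 5.2, on the solutions of (5.2) the quantity
$$e^{-\rho_h(2Z^0+Z)}\prod_jF_j(t_j)\tag{5.4}$$
is bounded by a polynomial in the size of the parameters. We will contradict this. Below, unspecified parameters are $0$, and $t\to\infty$.

*Proof of (a).* Suppose $\beta\in\Phi(Q)$ and $\langle\beta,\rho_h\rangle<0$.

If $\beta\in\Phi(Q^*)$, then $\beta$ and $\sigma\beta$ are roots of $U$. Take $Z=t(\beta^\vee+\sigma\beta^\vee)$. Then $Z_q=0$, and (5.4) grows exponentially.

If $\beta\in S$, take $Z^0=t\beta^\vee$. The vector $w_0b-b$ lies in the span of the coroots of $\Sigma_0$. So (5.2) can be solved with all $t_j\ge0$ and with $Z$ in the cone of positive coroots of $\Sigma_0$, all of size $O(t)$. Then $\rho_h(Z)=0$. By Lemma 5.1(b), (5.4) again grows exponentially.

Thus $Q$ is $\mathfrak h$-compatible. The first case applies to every $\beta\in\Phi(Q^*)$, so $Q^*$ is $\mathfrak h$-compatible too.

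*Proof of (c).* Let $\gamma$ be a heavy simple root. It is simple in $\Sigma_0$, so we may choose the reduced expression with $\gamma_1=\gamma$. Choose a simple root $\alpha$ of $\Sigma$ with $\langle\alpha,\gamma\rangle<0$, and put $\delta=s_\gamma\alpha$. Then $\delta^\vee=\alpha^\vee+k\gamma^\vee$ with $k>0$.

Take $Z^0=0$ and $t_1=-kt$. By Lemma 5.1(b) and (c), it suffices to solve (5.2) with $t_j\ge0$ for $j>1$, with $\rho_h(Z)=0$, and with all parameters $O(t)$.

If a multiple of $\alpha$ belongs to $\Sigma_0$, then so does a multiple of $\delta$. Take $t_j\gamma_j^\vee=t\delta^\vee$ for the appropriate $j>1$, and take $Z=t\alpha^\vee$.

Otherwise $Q^*\cap L_\alpha$ is $\sigma$-stable. The integral defining $E^\alpha_{Q^*}(\lambda,o)$ is then an integral over $K\cap H\cap L_\alpha$, and it is a positive constant. On the other hand, $\kappa_\alpha=-1$ by (5.1), so $e_\alpha$ vanishes at $z=0$ by Lemma 3.1(b). Hence one of the factors $c_\beta(\lambda+\rho_h)$ in (2.6) for $L_\alpha$ has a pole at $\lambda=0$. By compatibility, $\langle\beta,\rho_h\rangle=0$.

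This root $\beta$ restricts to a nonzero multiple of $\alpha$. After replacing $\beta$ by $-\beta$ if necessary, the four roots $\beta$, $\sigma\beta$, $s_\gamma\beta$, $\sigma s_\gamma\beta$ are roots of $U$. All four are orthogonal to $\rho_h$. The cone spanned by their coroots projects onto the whole plane $\mathbb R\alpha^\vee+\mathbb R\delta^\vee$. It therefore contains an element $Z$ of size $O(t)$ with $Z_q=-kt\gamma^\vee$, as required. ∎

## 6. Renormalized integrals

### 6.1. Results used

Fix $\tau$. For a $\sigma$-parabolic $P=LN_P$, let $\mathfrak a_P$ be the intersection of $\mathfrak a_q$ with the centre of $\mathfrak l$, and write $L=M_P\exp\mathfrak a_P$. Let $V_P$ be the discrete part of $L^2(M_P/M_P\cap H:\tau)$. It is finite-dimensional, and it is a direct sum of subspaces with infinitesimal characters [BS2, §3].

For $\eta\in V_P$ and $\lambda\in\mathfrak a_{P\mathbb C}^*$, define $\eta_\lambda(nam\cdot o)=a^{\rho_P-\lambda}\eta(m)$, and $\eta_\lambda=0$ off $P\cdot o$. For sufficiently dominant $\operatorname{Re}\lambda$, put
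$$E_P(\lambda,x)\eta=\int_K\tau(k)^{-1}\eta_\lambda(kx)\,dk.$$
Let $C_P(\lambda)\in\operatorname{End}V_P$ be given by the standard intertwining integral over $\bar N_P$.

The meromorphic continuation of $E_P^\circ=E_PC_P^{-1}$ is the normalized Eisenstein integral $E^\circ(\bar P:-\lambda)$ of [BS1], restricted to the summand of the orbit through $o$. See [CD] and [BS2, §11]. The other open orbits are accounted for by the $W$-conjugates of $P$. Put
$$\mathcal F_Pf(\lambda)=\int_XE_P^\circ(\bar\lambda,x)^*f(x)\,dx.$$

Call a meromorphic function *moderate* if, on each tube $|\operatorname{Re}\lambda|<R$, it becomes holomorphic and polynomially bounded after multiplication by finitely many factors $\langle\lambda,\alpha\rangle-c$, with $\alpha\in\Sigma$. We use the following results, for $X$ and for the spaces $X_L$.

* **(P1)** [BS1, §§10, 13, 18] The function $E_P^\circ(\lambda,x)$ is moderate, with bounds of the form $C(1+|\lambda|)^de^{C|x|}$ on each tube. It is regular on $i\mathfrak a_P^*$.
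* **(P2)** [BS1, §§19, 20, 23] The map $\mathcal F_P:\mathcal C(X:\tau)\to\mathcal S(i\mathfrak a_P^*)\otimes V_P$ and its adjoint wave packet map are continuous. There are constants $k_P\ge0$ such that
$$f=\sum_Pk_P\int_{i\mathfrak a_P^*}E_P^\circ(-\lambda)\mathcal F_Pf(\lambda)\,d\lambda.$$
Moreover, $f\perp L^2_{[P]}(X)$ if and only if $\mathcal F_{wP}f=0$ for all $w\in W$.
* **(P3)** [VW] For $P'\subset P$, the product formula for intertwining operators gives $C_{P'}=J_{P'}C^L_{P'}$. Here the superscript $L$ refers to $X_L$ and $P'\cap L$, and $J_{P'}$ is the intertwining integral over $\bar N_P$. The function $J_{P'}$ is generically invertible. It is moderate, using only roots $\alpha$ of $\mathfrak n_P$.

### 6.2. Proof of Theorem 3

For $P=G$ take $u=1$. So assume $P\ne G$. For $y=k\exp(Y)\cdot o\in X_L$, put $\epsilon_s(y)=e^{-s\rho_P(Y)}$. Put $J_{P'}^*(\lambda)=J_{P'}(\bar\lambda)^*$. In Steps 1–3, $f$ belongs to $C_c^\infty(X:\tau)$.

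**Step 1: growth.** Fix a minimal $\sigma$-parabolic inside $P$. By Lemma 2.1, the numbers $\omega(wY)$ are bounded below on the support of $\mathcal H_Pf$, for all fundamental weights $\omega$ and all $w\in W_L$.

Suppose all these numbers are nonnegative and $\rho_P(Y)\le0$. Then the average of the $wY$ lies in $\mathfrak a_P$ and in the cone of positive coroots, and $\rho_P$ is nonpositive on it. So the average is zero. Since the cone is pointed, $Y=0$. By homogeneity it follows that
$$c|Y|\le\max(\rho_P(Y),C_f)\quad\text{on the support of }\mathcal H_Pf,\tag{6.1}$$
with $c>0$ independent of $f$.

By (2.2), $\mathcal H_Pf$ and its derivatives are $O(e^{C|y|})$, with $C$ independent of $f$. Hence $\epsilon_s\mathcal H_Pf$ is a Schwartz function for all $s\ge s_0$, with $s_0$ independent of $f$.

**Step 2: Fourier transform.** Let $P'\subset P$ and let $\operatorname{Re}\lambda$ be sufficiently dominant. Then
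$$\langle\mathcal H_Pf,E_{P'}^L(\lambda)\eta\rangle=\langle f,E_{P'}(\lambda)\eta\rangle,$$
since both sides equal $\int_X\langle f,\eta_\lambda\rangle$. Replacing $\eta$ by $C_{P'}^L(\lambda)^{-1}\eta$ gives
$$\langle\mathcal H_Pf,E_{P'}^{\circ,L}(\lambda)\eta\rangle=\langle f,E_{P'}^\circ(\lambda)J_{P'}(\lambda)\eta\rangle.$$

We have $E^{\circ,L}_{P'}(\lambda+s\rho_P)=\epsilon_sE^{\circ,L}_{P'}(\lambda)$. By Step 1 and (P1), the identity therefore continues meromorphically to each tube $\{\lambda+s\rho_P:|\operatorname{Re}\lambda|<R,\ s>s_R\}$. After increasing $s_0$ we obtain
$$\mathcal F_{P'}^L(\epsilon_s\mathcal H_Pf)(\lambda)=(J_{P'}^*\mathcal F_{P'}f)(\lambda+s\rho_P),\qquad\lambda\in i\mathfrak a_{P'}^*,\ s\ge s_0.\tag{6.2}$$
Fourier inversion on $X_L$ now gives
$$\mathcal H_Pf=\sum_{P'\subset P}k^L_{P'}\int_{s_0\rho_P+i\mathfrak a_{P'}^*}E_{P'}^{\circ,L}(-\lambda)J_{P'}^*(\lambda)\mathcal F_{P'}f(\lambda)\,d\lambda.\tag{6.3}$$

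**Step 3: removing the poles.** Consider a thin tube around $i\mathfrak a_{P'}^*+[0,s_0]\rho_P$. A hyperplane $\langle\lambda,\alpha\rangle=c$ with $\alpha$ a root of $L$ is invariant under translation by $\rho_P$. Since $E^\circ_{P'}$ is regular on $i\mathfrak a_{P'}^*$, none of its polar hyperplanes of this kind meets the tube, if the tube is thin enough. Superfluous factors in (P1) can be removed by Cauchy's estimates.

Hence there is a product $p_{P'}$ of factors $\langle\lambda,\alpha\rangle-c$, with all $\alpha$ roots of $\mathfrak n_P$, such that $p_{P'}J_{P'}^*$ and $p_{P'}J_{P'}^*\mathcal F_{P'}f$ are holomorphic and polynomially bounded in the tube. The product $p_{P'}$ and the degree of the bound are independent of $f$. Applying powers of the Casimir operator to $f$ shows that the second function is in fact rapidly decreasing.

Let $\mathfrak j\supset\mathfrak a$ be a Cartan subalgebra of $\mathfrak l$. Regard $p_{P'}$ as a polynomial on $\mathfrak j_{\mathbb C}^*$, by restriction to $\mathfrak a_{P'}$. Let $u\in Z(\mathfrak l)$ have Harish-Chandra polynomial
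$$\prod_{P'\subset P}\ \prod_{w\in W(\mathfrak l_{\mathbb C},\mathfrak j_{\mathbb C})}p_{P'}\circ w.$$
Each $w$ fixes $\rho_P$, and $\langle\rho_P,\alpha\rangle>0$ for the roots $\alpha$ of $\mathfrak n_P$. So $u$ is noncharacteristic.

If $\eta$ has infinitesimal character $\Lambda$, then $u$ acts on $E_{P'}^{\circ,L}(-\lambda)\eta$ by the value of its polynomial at $\Lambda+\lambda$. This defines a diagonal polynomial $u_{P'}(\lambda)\in\operatorname{End}V_{P'}$, which is divisible by $p_{P'}$.

Apply $u$ to (6.3) and shift the contour in the direction of $\rho_P$. No poles are crossed, so
$$u\mathcal H_Pf=\sum_{P'\subset P}k_{P'}^L\int_{i\mathfrak a_{P'}^*}E_{P'}^{\circ,L}(-\lambda)\,(u_{P'}J_{P'}^*\mathcal F_{P'}f)(\lambda)\,d\lambda.$$
The function $u_{P'}J_{P'}^*$ is a multiplier of the Euclidean Schwartz space. By (P2), the right side defines a continuous map $\mathcal T:\mathcal C(X:\tau)\to\mathcal C(X_L:\tau)$. This proves (a).

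**Step 4: the kernel.** For compactly supported $f$, both $\mathcal Tf$ and $\epsilon_s\mathcal Tf$, for $s\ge s_0$, are Schwartz functions. Hence $s\mapsto\epsilon_s\mathcal Tf$ is a Schwartz-valued function that is holomorphic for $\operatorname{Re}s>0$ and continuous at $0$. Multiply (6.2) by $u_{P'}(\lambda+s\rho_P)$ and continue to $s=0$. This gives
$$\mathcal F_{P'}^L\mathcal Tf=u_{P'}J_{P'}^*\mathcal F_{P'}f.$$
By density this holds for all $f\in\mathcal C(X:\tau)$.

For any noncharacteristic operator, the diagonal entries of the associated polynomial are nonzero on every line parallel to $\rho_P$. Thus $u_{P'}J_{P'}^*$ is generically invertible, and
$$\mathcal Tf=0\iff\mathcal F_{P'}f=0\text{ for all }P'\subset P.\tag{6.4}$$
For the same reason, and by (P2), every noncharacteristic $u_1$ is injective on $\mathcal C(X_L:\tau)$.

Suppose $u_1\mathcal H_P(\chi_jf)\to0$ locally uniformly. Applying $u$ in the sense of distributions gives $u_1\mathcal Tf=0$, so $\mathcal Tf=0$. Conversely, if $\mathcal Tf=0$, then $u\mathcal H_P(\chi_jf)\to0$. So (6.4) is exactly the condition in the definition of $\mathcal N_P$.

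Applying (6.4) to all $\tau$ and all $W$-conjugates of $P$, and using (P2), proves (b). Part (c) follows because the Schwartz functions are dense in each $L^2_{[P]}(X)$. ∎

### 6.3. Proof of Theorem 4

There are no pure roots, so every $Q$ is $\mathfrak h$-compatible. By Theorem 1(b), $R_{P_0}$ converges for every minimal $\sigma$-parabolic $P_0$.

Let $P_0\subset P$ and put $\rho_L=\rho_{P_0}-\rho_P$. Let $F$ be one of the weights in Lemma 2.2. Since $N_{P_0}=(N_{P_0}\cap L)N_P$, (2.1) gives
$$R_{P_0}F(\exp Y)=e^{-2\rho_L(Y)}\int_{N_{P_0}\cap L}R_PF(n\exp Y)\,dn\gtrsim e^{-2\rho_L(Y)}R_PF(\exp Y).$$
So $R_P$ converges and is continuous on $\mathcal C(X)$. If $R_Pf=0$, then the renormalized integrals of $f$ vanish, with $u=1$.

For the converse, let first $f\in C_c^\infty(X:\tau)$. The inequality above gives
$$|\mathcal H_Pf(k\exp Y\cdot o)|\lesssim e^{\rho_L(Y)}\mathcal A_{P_0}\Xi_1(Y).$$
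Choose $P_0\subset P$ so that $Y$ is antidominant for $P_0\cap L$, and use (4.4). We find that $\mathcal H_Pf$, and likewise each of its derivatives, is $O(\Xi^L(y)e^{\varepsilon|y|})$ for every $\varepsilon>0$.

By (6.1), $\epsilon_s\mathcal H_Pf$ is therefore a Schwartz function for every $s>0$. By analytic continuation, (6.2) holds for all $s>0$. For $\psi\in C_c^\infty(X_L:\tau)$, Parseval's formula gives
$$\langle\mathcal H_Pf,\psi\rangle=\sum_{P'\subset P}k_{P'}^L\int_{i\mathfrak a_{P'}^*}\big\langle(J_{P'}^*\mathcal F_{P'}f)(\lambda+s\rho_P),\ \mathcal F_{P'}^L\psi(\lambda-s\rho_P)\big\rangle\,d\lambda.$$

For small $\operatorname{Re}s>0$, the function $p_{P'}(\lambda+s\rho_P)^{-1}$ is holomorphic in $s$ and is $O((\operatorname{Re}s)^{-\deg p_{P'}})$, uniformly in $\lambda$. It therefore has a boundary value $D_{P'}\in\mathcal S'(i\mathfrak a_{P'}^*)$ as $s\downarrow0$. Hence
$$\langle\mathcal H_Pf,\psi\rangle=\sum_{P'\subset P}k_{P'}^L\,D_{P'}\Big(\big\langle p_{P'}J_{P'}^*\mathcal F_{P'}f,\ \mathcal F_{P'}^L\psi\big\rangle\Big).$$
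Both sides are continuous in $f$, so this holds on all of $\mathcal C(X:\tau)$.

Thus the conditions in (6.4) imply $\mathcal H_Pf=0$. Applying this to all spherical components, and using $G=KLN_P$, gives $R_Pf=0$. ∎
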